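\documentclass[aps,prd,preprint,nofootinbib,12pt]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{Black holes without naked singularities in the Bertotti--Robinson--Bonnor--Melvin universe}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We first show that the two branches of the known Schwarzschild black hole in a Bertotti--Robinson--Bonnor--Melvin universe are the same spacetime for every value of the Melvin field, and that its static region always contains a naked singularity. We then embed it in a five-parameter family generated by one polynomial. In another range of the parameters this family has two horizons, bounded curvature throughout the exterior, and the Bertotti--Robinson--Bonnor--Melvin universe as its asymptotic geometry. We prove that it contains every static, axisymmetric, magnetic solution in Weyl form with two non-degenerate horizons and these asymptotics. We find the exact range of charges and areas for which the only defect is the cosmic string already present in the empty universe. This range is empty without the Melvin field. With it, the range includes an uncharged black hole, which exists precisely below an explicit maximal mass. Finally, we derive the first law and identify the configurations in thermal equilibrium.
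\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\noindent Radio observations reveal strong, ordered magnetic fields close to supermassive black holes~\cite{Eatough,EHT}. Exact solutions of the Einstein--Maxwell equations allow one to follow the mutual influence of a black hole and such a field without approximation.

Two backgrounds are commonly used for this purpose. Black holes in the Bonnor--Melvin universe~\cite{Bonnor,Melvin} go back to Ernst~\cite{Ernst}. Black holes in the Bertotti--Robinson (BR) universe~\cite{Bertotti,Robinson} were found by Alekseev and Garc\'ia~\cite{AG} and, within the non-aligned type D metrics, by Van den Bergh and Carminati~\cite{VC} and by Ovcharenko and Podolsk\'y~\cite{OP1,OP2}. A simple form of the latter class, with independent charge and acceleration, is given in~\cite{ADOPV}.

Astorino combined the two fields and obtained a Schwarzschild black hole in a Bertotti--Robinson--Bonnor--Melvin (BRBM) universe~\cite{Astorino1}. It has been extended to include acceleration~\cite{Barrientos} and charge~\cite{Astorino2}. Di Pinto~\cite{DiPinto} presented a family with two branches, $r_0=0$ and $r_0\neq0$, of which the first is Astorino's solution. That work removes the conical singularities and Dirac strings next to the horizon, and proves that the two branches coincide when the electromagnetic field is tuned to zero.

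Regularity next to the horizon does not settle the regularity of the exterior. The surface $r=\infty$ of these metrics lies at a finite distance~\cite{HN,Ovcharenko,Zhou}, and the continuation of Schwarzschild--BR contains a naked singularity at the antipode of the black hole~\cite{AG,OA,Zhou}. Hong~\cite{Hong} identified the Alekseev--Garc\'ia solution, which is also the neutral BR sector of~\cite{Astorino2}, with the subcritically accelerating Schwarzschild--BR metric. He observed that for supercritical acceleration a second horizon rod appears, and left the global geometry of that regime and the charged case open.

The aim of this paper is to construct black holes in the BRBM universe whose \emph{whole} exterior is free of curvature singularities, and to classify them. Locally, our metric is a Harrison transform of the accelerating Reissner--Nordstr\"om--BR solution of~\cite{ADOPV}, and balancing a black hole by such a transformation is Ernst's idea~\cite{ErnstC} (see also~\cite{ET,Bahamonde}). The new results are global:
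\begin{enumerate}
\item The two branches of~\cite{DiPinto} coincide for every Melvin field, and always contain a naked singularity (Theorem~\ref{th1}).
\item The two-horizon members of our family have a complete, asymptotically BRBM exterior of bounded curvature, and they are the only solutions of their kind (Theorem~\ref{th2}).
\item Those with no defect other than the cosmic string of the background fill an explicit region of charges and areas, which contains a Schwarzschild black hole (Theorem~\ref{th3}).
\end{enumerate}

In section~\ref{sec:review} we recall the Harrison transformation, the background and the two-branch solution. Section~\ref{sec:poly} derives the seed from a single polynomial. In section~\ref{sec:melvin} we add the Melvin parameter and compare with~\cite{DiPinto}. Section~\ref{sec:regular} treats regularity, uniqueness, equilibrium and thermodynamics, and section~\ref{sec:schw} is devoted to the uncharged subcase.

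\section{Review of the Schwarzschild Black Hole in Bertotti--Robinson--Bonnor--Melvin}
\label{sec:review}
\subsection{Static Magnetic Fields and the Harrison Transformation}
We work with the field equations
\begin{equation}
R_{\mu\nu}=2F_{\mu\rho}F_\nu{}^{\rho}-\tfrac12F^2g_{\mu\nu}\,,\qquad \nabla_\mu F^{\mu\nu}=0\,,\qquad F=dA\,,
\label{EM}
\end{equation}
and with static, axisymmetric, magnetic fields. Their electric counterparts follow by duality. In Weyl coordinates,
\begin{equation}
ds^2=\frac1f\Bigl[-\rho^2dt^2+e^{2\gamma}(d\rho^2+dz^2)\Bigr]+f\,d\phi^2\,,\qquad A=A_\phi\,d\phi\,.
\label{weyl}
\end{equation}
In terms of $Z=A_\phi+i\sqrt f$ and $\zeta=\rho+iz$, equations~\eqref{EM} become
\begin{equation}
(\mathrm{Im}Z)\,\nabla^2Z+i\,\nabla Z\cdot\nabla Z=0\,,\qquad
\partial_\zeta\gamma=2\rho\,\frac{\partial_\zeta Z\,\partial_\zeta\bar Z}{(\mathrm{Im}Z)^2}\,,
\label{harm}
\end{equation}
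where $\nabla$ refers to flat $\mathbb R^3$. Thus $Z$ is a harmonic map into the hyperbolic upper half-plane, and it determines $\gamma$ up to a constant.

The isometries of the half-plane are symmetries of~\eqref{harm}. They include the Harrison transformation $Z\mapsto Z/(1+bZ)$~\cite{Harrison}, which we use in the form
\begin{equation}
Z\mapsto\frac{Z-1}{\lambda(Z)}\,,\qquad \lambda(Z)=\frac{1+Z}{2}+\eta\,\frac{1-Z}{2}\,,\qquad \Lambda=|\lambda(Z)|^2\,,
\label{harrison}
\end{equation}
with real $\eta\neq0$. This map divides $g_{\phi\phi}$ by $\Lambda^2$ and multiplies the rest of the metric by $\Lambda^2$. Every orientation-preserving isometry that keeps the points $Z=\pm1$ finite is~\eqref{harrison} followed by $Z\mapsto KZ+\mathrm{const}$, with $K>0$.

\subsection{The Background}
The BR universe of unit radius has $Z=e^{i\chi}$, where $\chi$ is the polar angle of the sphere. Applying~\eqref{harrison} and restoring a length $L$ gives the BRBM universe,
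\begin{subequations}
\label{bg}
\begin{align}
ds^2&=L^2\Bigl[\Lambda_0^2\bigl(ds^2_{AdS_2}+d\chi^2\bigr)+\frac{\sin^2\chi}{\Lambda_0^2}\,d\phi^2\Bigr]\,,\\
A&=\frac{L\eta\,(\cos\chi-1)}{\Lambda_0}\,d\phi\,,\qquad \Lambda_0=\cos^2\frac\chi2+\eta^2\sin^2\frac\chi2\,.
\end{align}
\end{subequations}
Throughout, $\phi$ has period $2\pi$. The total magnetic charge is $q=L/\eta$, and $\eta\to-\eta$ only reverses $F$. The pole $\chi=0$ is smooth, while the angle around $\chi=\pi$ is $2\pi/\eta^4$.

Hence, unless it is pure BR ($|\eta|=1$), \emph{the empty universe already has a conical defect}. If the pole with the larger angle is the smooth one, then $|\eta|>1$ and the defect is a cosmic string of positive tension
\begin{equation}
\mathcal T=\tfrac14\bigl(1-\eta^{-4}\bigr)\,.
\end{equation}
The best one can ask of a black hole in this universe is that it add no further defect.

\subsection{The Two-Branch Solution}
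The seed used in~\cite{DiPinto} is
\begin{subequations}
\label{DP}
\begin{align}
ds^2&=\frac1{\Omega^2}\Bigl[-\frac{\Delta_r}{r^2}dt^2+r^2\Bigl(\frac{dr^2}{\Delta_r}+\frac{d\theta^2}{\Delta_\theta}+\Delta_\theta\sin^2\theta\,d\phi^2\Bigr)\Bigr]\,,\\
A&=B^{-1}\bigl(\Omega-1-r\,\partial_r\Omega\bigr)d\phi\,,\qquad \Delta_\theta=1+\beta^2\cos^2\theta\,,\\
\Delta_r&=\bigl[(1-\beta^2)r^2-2mr\bigr]\bigl[1+B^2(r-r_0)^2\bigr]\,,\\
\Omega^2&=1+B^2(r-r_0)^2-B^2\bigl[(1-\beta^2)r^2-2mr\bigr]\cos^2\theta\,,
\end{align}
\end{subequations}
where $\beta=Bm\in(0,1)$, and either $r_0=0$ or $r_0=2m/(1-\beta^2)$. The two-branch solution is the image of~\eqref{DP} under $Z\mapsto Z/(1+bZ)$.\footnote{In the notation of~\cite{DiPinto}, $|1+bZ|^2=g/\Omega$. The line element displayed there has $\Omega^2$ in the denominators of the $t$, $r$ and $\theta$ components, where the transformation gives $\Omega^4$. We use the transformed metric, which reduces to the seed at $b=0$.} Its gauge constants are fixed by requiring a smooth axis next to the horizon, the area $16\pi m^2$ and the surface gravity $1/4m$.

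For $m=0$ the seed has $Z=(e^{i\chi}-1)/B$ with $\cos\chi=1/\Omega$, so one obtains~\eqref{bg} with $L=1/B$ and $\eta=1-2b/B$. The coordinates $(r,\theta)$ cover only the hemisphere $\chi<\pi/2$, which is why they do not display the defect.

\section{A Single Polynomial for the Static Black Holes in Bertotti--Robinson}
\label{sec:poly}
\subsection{The Field Equations}
The following is a compact version of the static sector of~\cite{VC,OP1,ADOPV}. We verify it directly. Let $W(u,x)$ be a real polynomial of degree at most two in each variable, \emph{without a term $u^2x^2$}, and define
\begin{equation}
\omega=\sqrt W\,,\qquad P=\omega^3\omega_{uu}=\tfrac12WW_{uu}-\tfrac14W_u^2\,,\qquad Q=-\omega^3\omega_{xx}=\tfrac14W_x^2-\tfrac12WW_{xx}\,.
\label{PQ}
\end{equation}
These are discriminants of $W$, so $P=P(x)$ and $Q=Q(u)$. We claim that, wherever $W$, $P$ and $Q$ are positive, equations~\eqref{EM} are solved by
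\begin{equation}
ds^2=\frac1W\Bigl[-Q\,dt^2+\frac{du^2}{Q}+\frac{dx^2}{P}+P\,d\phi^2\Bigr]\,,\qquad A=\omega_u\,d\phi\,.
\label{seed}
\end{equation}

The only non-trivial Maxwell equation is
\begin{equation}
\partial_u\bigl(Q\,\omega_{uu}/P\bigr)+\partial_x\omega_{ux}=\partial_u\bigl(Q/\omega^3+\omega_{xx}\bigr)=0\,,
\end{equation}
and it holds by~\eqref{PQ}. In the orthonormal frame along $(t,u,x,\phi)$, the field has the components $F_{13}=\sqrt{PQ}/\omega$ and $F_{23}=\omega^2\omega_{ux}$. The metric is conformal to a product, and the conformal transformation law of the Ricci tensor gives
\begin{subequations}
\begin{align}
R_{12}&=2\omega\sqrt{PQ}\,\omega_{ux}\,,\qquad R^1{}_1-R^0{}_0=2\omega Q\,\omega_{uu}\,,\qquad R^2{}_2-R^3{}_3=2\omega P\,\omega_{xx}\,,\label{ric1}\\
R^0{}_0&=-\tfrac12\omega^2Q''+\omega\,(2Q'\omega_u+P'\omega_x)-3(Q\,\omega_u^2+P\,\omega_x^2)\,,\\
R^3{}_3&=-\tfrac12\omega^2P''+\omega\,(Q'\omega_u+2P'\omega_x)-3(Q\,\omega_u^2+P\,\omega_x^2)\,.
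\end{align}
\end{subequations}
The three quantities in~\eqref{ric1} equal $2F_{13}F_{23}$, $2F_{13}^2$ and $-2F_{13}^2$, as required. It remains to check
\begin{equation}
R^0{}_0+F_{13}^2+F_{23}^2=0\,,\qquad R^3{}_3-F_{13}^2-F_{23}^2=0\,.
\label{last}
\end{equation}
The exchange $u\leftrightarrow x$, under which $(P,Q)\to(-Q,-P)$, turns one of these equations into the other. They are also translation invariant and homogeneous in $W$. It therefore suffices to check the first at the origin, for $W=\sum\binom2i\binom2jc_{ij}u^ix^j$ with $c_{00}=1$. There,
\begin{equation}
\begin{aligned}
\omega_u&=c_{10}\,,\qquad \omega_x=c_{01}\,,\qquad \omega_{ux}=2c_{11}-c_{10}c_{01}\,,\\
P&=c_{20}-c_{10}^2\,,\qquad P'=2c_{21}+2c_{20}c_{01}-4c_{10}c_{11}\,,\\
Q&=c_{01}^2-c_{02}\,,\qquad Q'=4c_{01}c_{11}-2c_{12}-2c_{02}c_{10}\,,\\
-\tfrac12Q''&=c_{22}+c_{20}c_{02}+4c_{12}c_{10}-4c_{11}^2-2c_{01}c_{21}\,.
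\end{aligned}
\label{jets}
\end{equation}
On substitution all terms cancel except $c_{22}$, which is zero by assumption. This proves the claim.

The Weyl coordinates and the potential of~\eqref{seed} are
\begin{equation}
\rho=\frac{\sqrt{PQ}}{W}\,,\qquad z=\tfrac14W\,\partial_u\partial_x\ln W\,,\qquad Z=\omega_u+i\frac{\sqrt P}{\omega}\,,\qquad |Z|^2=\tfrac12W_{uu}\,.
\label{rhoz}
\end{equation}
Indeed, $z$ is the harmonic conjugate of $\rho$ if
\begin{equation}
z_u=\frac{P'}{2W}-\frac{PW_x}{W^2}\,,\qquad z_x=-\frac{Q'}{2W}+\frac{QW_u}{W^2}\,.
\label{CR}
\end{equation}
In the notation of~\eqref{jets}, both sides of the first relation equal $c_{21}-c_{20}c_{01}-2c_{10}c_{11}+2c_{10}^2c_{01}$. The second follows from the exchange.

\subsection{A Symmetric Parameterization}
Take real constants $m_1,m_2$ and $e_1,e_2\geq0$ with $e_1+e_2=1$, and set
\begin{subequations}
\begin{align}
\Delta_1&=1+2m_1u+e_1^2u^2\,,& \Delta_2&=1-2m_2u+e_2^2u^2\,,\\
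D&=m_1+m_2\,,& \nu&=m_2e_1-m_1e_2\,.
\end{align}
\end{subequations}
We choose the polynomial
\begin{subequations}
\label{W}
\begin{align}
W&=\bigl[u-(1-x)(D+e_1u)\bigr]^2+(1-x^2)\,\Delta_1\label{W1}\\
&=\bigl[u+(1-x)(D-e_2u)\bigr]^2+(1-x^2)\,\Delta_2\label{W2}\\
&=u^2+2(1-x)\bigl[1+(m_1-m_2)u-e_1e_2u^2\bigr]+(1-x)^2\bigl[D^2-1+2\nu u\bigr]\,.\label{W3}
\end{align}
\end{subequations}
It has no term $u^2x^2$. Using $(De_1-\nu)(De_2+\nu)=m_1m_2$, its discriminants are
\begin{equation}
Q=\Delta_1\Delta_2\,,\qquad P=(1-x^2)\bigl[1+2(m_1m_2-e_1e_2)(1-x)+\nu^2(1-x)^2\bigr]\,,
\label{QP}
\end{equation}
and $|Z|^2=1-2e_1e_2(1-x)$.

\section{Addition of the Melvin Parameter}
\label{sec:melvin}
\subsection{The Five-Parameter Family}
We apply~\eqref{harrison} to the seed~\eqref{seed} and restore the length $L$. This gives the exact solution
\begin{subequations}
\label{sol}
\begin{align}
ds^2&=L^2\Bigl\{\frac{\Lambda^2}{W}\Bigl[-Q\,dt^2+\frac{du^2}{Q}+\frac{dx^2}{P}\Bigr]+\frac{P}{\Lambda^2W}\,d\phi^2\Bigr\}\,,\\
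A&=\frac L\Lambda\Bigl[\eta\,(\omega_u-1)+(\eta-1)\,e_1e_2(1-x)\Bigr]d\phi\,,\\
\Lambda&=\tfrac12\Bigl[1+\eta^2+(1-\eta^2)\,\omega_u-(1-\eta)^2e_1e_2(1-x)\Bigr]\,,
\end{align}
\end{subequations}
with $W=\omega^2$, $Q$ and $P$ as in~\eqref{W} and~\eqref{QP}. The independent parameters are $(L,\eta,e_1,m_1,m_2)$.

\subsection{Inessentiality of $r_0$ for Every Melvin Field}
Consider the subfamily
\begin{equation}
e_1=0\,,\qquad m_1=-m_2=\frac{\beta}{\sqrt{1+\beta^2}}\,,
\label{slice}
\end{equation}
for which $W=u^2+(1-x^2)\Delta_1$, $\Delta_1=1+2m_1u$ and $\Delta_2=\Delta_1+u^2$. Put $\tau=1$ on the branch $r_0=0$, and $\tau=(1-\beta^2)/(1+\beta^2)$ on the branch $r_0\neq0$. In~\eqref{DP} we change coordinates by\footnote{A fractional linear change of $r$ is used in~\cite{OP3} to relate two other forms of Schwarzschild--BR.}
\begin{equation}
x=\cos\theta\,,\qquad 1-\beta^2-\frac{2m}{r}=\tau^2(1+\beta^2)\,(1+2m_1u)\,.
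\label{mob}
\end{equation}
Denote the left-hand side of the second relation by $\tau^2v$. On both branches,
\begin{equation}
\frac{4m^2\Omega^2}{r^2}=\tau^2\Bigl[(v-1-\beta^2)^2+4\beta^2v\,(1-x^2)\Bigr]\,.
\end{equation}
It follows that
\begin{equation}
\begin{aligned}
\Omega^2/r^2&=\tau^2B^2(1+\beta^2)\,W\,,& \Delta_r/r^4&=\tau^4B^2(1+\beta^2)^2\,Q\,,\\
\Delta_\theta\sin^2\theta&=(1+\beta^2)\,P\,,& d(1/r)&=-\tau^2B\sqrt{1+\beta^2}\,du\,.
\end{aligned}
\end{equation}
Thus both seeds are~\eqref{seed}, up to constant rescalings of $t$, $\phi$ and the metric.

Since $\Omega-r\partial_r\Omega=\partial(\Omega/r)/\partial(1/r)=-\omega_u/\tau$, the potential of~\eqref{DP} is $-(1+\bar Z/\tau)/B$, with $Z$ as in~\eqref{rhoz}. The Harrison factor of~\cite{DiPinto} is therefore
\begin{equation}
\Bigl|1-\frac bB-\frac{b}{\tau B}\,Z\Bigr|^2\propto|\lambda(Z)|^2\,,\qquad \eta=\frac{\tau(B-b)+b}{\tau(B-b)-b}\,.
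\label{etab}
\end{equation}
The black hole lies on the axis $Z=-1$, which explains why~\eqref{etab} is the reciprocal of $1-2b/B$ at $\tau=1$. The vacuum case is $\eta=\infty$, meaning $\lambda\propto1-Z$.

Apart from the three rescalings, $b$ and $r_0$ enter only through $b/[\tau(B-b)]$. The rescalings are fixed in the same way on both branches, by the axis, the area and the surface gravity. This gives the first part of the following result.

\begin{theorem}
\label{th1}
Let $1+bBmr_0\neq0$, as the regularization of~\cite{DiPinto} requires. The regularized $r_0\neq0$ solution with parameters $(m,B,b)$ and the regularized $r_0=0$ solution with parameters $(m,B,b')$, where
\begin{equation}
b'=\frac{1+B^2m^2}{1-B^2m^2}\;\frac{b}{1+bBmr_0}\,,
\label{bprime}
\end{equation}
are two charts on the same Einstein--Maxwell solution. For every $b$, its static region contains a curvature singularity that no horizon separates from the exterior of the black hole.
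\end{theorem}

The vacuum value $b=B/(2+B^2mr_0)$ gives $b'=B/2$, which is the case treated in~\cite{DiPinto}.

For the second part, note that on~\eqref{slice} we have $Q>0$ for all $u>-1/2m_1$, while $r=\infty$ is a finite value of $u$. The line $x=0$ at fixed $t$ and $\phi$ is a geodesic, because it is fixed by three reflections. Along it $W=\Delta_2$ and $Z=1+O(1/u)$, so $u=\infty$ is reached at a finite proper distance.

If $\lambda(1)\neq0$, then $|g_{tt}|$ grows like $u$. If $\lambda(1)=0$, then $\Lambda\sim u^{-2}$ and $g_{\phi\phi}$ grows like $u^2$. A Killing vector obeys the Jacobi equation along any geodesic, so it could not diverge on a finite interval if the curvature were bounded in a parallel frame. This proves Theorem~\ref{th1}.

\section{Regular Black Holes in the Five-Parameter Family}
\label{sec:regular}
The singularity just found is visible because $\Delta_2$ has no real zero. From now on we assume instead
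\begin{equation}
m_1>e_1\,,\qquad m_2>e_2\,,\qquad \eta\neq0\,,\qquad \lambda_I\equiv e_1+\eta e_2\neq0\,.
\label{range}
\end{equation}
Define
\begin{equation}
\sigma_i=\sqrt{m_i^2-e_i^2}\,,\qquad r_i^\pm=m_i\pm\sigma_i\,,\qquad u_1=-1/r_1^+\,,\qquad u_2=1/r_2^+\,.
\end{equation}
The exterior is the rectangle $u_1\leq u\leq u_2$, $|x|\leq1$, with the point $(u,x)=(0,1)$ removed.

\subsection{Horizons and Axes}
By~\eqref{QP}, $P$ and $Q$ are positive inside the rectangle and have simple zeros on its edges. One of $\Delta_1,\Delta_2$ is always at least $1$, so~\eqref{W1} and~\eqref{W2} give $W\geq1-x^2$. On the edges,
\begin{equation}
\begin{aligned}
\omega(u,1)&=|u|\,,& \omega(u,-1)&=2D+(e_1-e_2)u=(\Delta_1-\Delta_2)/u\,,\\
\omega(u_1,x)&=-u_1+(1-x)(D+e_1u_1)\,,& \omega(u_2,x)&=u_2+(1-x)(D-e_2u_2)\,.
\end{aligned}
\label{edges}
\end{equation}
The last three are linear functions, positive at both ends of their edges. Hence $W$ vanishes only at the removed point.

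That point splits the edge $x=1$ in two, so there are three axes:
\begin{center}
\begin{tabular}{l|c|c|c|c}
axis & location & $Z$ of the seed & $\lambda(Z)$ & $A_\phi$\\ \hline
south & $x=1$, $u<0$ & $-1$ & $\eta$ & $-2L/\eta$\\
inner & $x=-1$ & $e_1-e_2$ & $\lambda_I$ & $-2Le_2/\lambda_I$\\
north & $x=1$, $u>0$ & $1$ & $1$ & $0$
\end{tabular}
\end{center}
Off the axes $\mathrm{Im}Z>0$, so $\Lambda>0$ everywhere. Thus $W$, $\Lambda$ and $A_\phi$ are analytic on the exterior, and the first two are positive. It follows that the edges $u=u_1$ and $u=u_2$ are regular, non-degenerate Killing horizons $\mathcal H_1$ and $\mathcal H_2$ of spherical topology, and that the axes are smooth up to constant cone angles.

From~\eqref{edges} we have $\int_{-1}^1dx/W=2/\Delta_2(u_1)$ on $\mathcal H_1$, and $2/\Delta_1(u_2)$ on $\mathcal H_2$. The areas and the surface gravities $|Q'|/2$ are then
\begin{equation}
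\mathcal A_1=\frac{4\pi L^2}{\Delta_2(u_1)}\,,\quad \mathcal A_2=\frac{4\pi L^2}{\Delta_1(u_2)}\,,\quad \kappa_1=\sigma_1\Delta_2(u_1)\,,\quad \kappa_2=\sigma_2\Delta_1(u_2)\,.
\label{areas}
\end{equation}

On $x=1$, equation~\eqref{rhoz} gives $z=1/u+(m_1-m_2)/2$. Integrating~\eqref{CR} along the other edges, we find that $z$ runs monotonically once over the real line, and that the horizons are the rods
\begin{equation}
\mathcal H_1:\ |z+D/2|\leq\sigma_1\,,\qquad \mathcal H_2:\ |z-D/2|\leq\sigma_2\,.
\label{rods}
\end{equation}
The gap between them is $r_1^-+r_2^->0$.

\subsection{Infinity and Curvature}
\label{sec:infinity}
Near the removed point we introduce isothermal coordinates,
\begin{equation}
X=\int_0^u\frac{du}{\sqrt Q}=\xi\cos\chi\,,\qquad Y=\int_x^1\frac{dx}{\sqrt P}=\xi\sin\chi\,.
\end{equation}
Then $u=X+O(X^2)$ is analytic in $X$, and $1-x=Y^2/2+O(Y^4)$ is analytic in $Y^2$. By~\eqref{W3}, the functions $W/\xi^2$, $P/Y^2$, $Q$ and $\omega_u$ are analytic in $(\xi,\cos\chi)$ up to $\xi=0$, where they equal $1$, $1$, $1$ and $\cos\chi$. The metric is therefore
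\begin{equation}
ds^2=L^2\Bigl[\Lambda_0^2\Bigl(-h_1\frac{dt^2}{\xi^2}+h_2\Bigl(\frac{d\xi^2}{\xi^2}+d\chi^2\Bigr)\Bigr)+h_3\frac{\sin^2\chi}{\Lambda_0^2}\,d\phi^2\Bigr]\,,
\label{asym}
\end{equation}
where each $h_i=1+O(\xi)$ is analytic in $(\xi,\cos\chi)$. So $\xi=0$ is the conformal boundary of the background~\eqref{bg}, with the same $L$ and $\eta$.

The frame components of the Riemann tensor of~\eqref{asym} are built from $\Lambda_0$, the $h_i$ and their derivatives with respect to $\ln\xi$ and $\chi$. Factors of $\cot\chi$ multiply only $\chi$-derivatives or $\xi\partial_\xi\ln(h_3/h_2)$. The former vanish at the poles, and so does the latter, because the cone angles are constant. The curvature thus tends uniformly to that of the background. The rest of the exterior is compact modulo time translations, so \emph{the curvature is bounded on the whole exterior}, horizons included, apart from the conical defects. The Maxwell field is then bounded by~\eqref{EM}.

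The boundary lies at infinite spatial distance. Moreover, conservation of the Killing energy gives $|\dot\xi|\leq\mathrm{const}\cdot\xi^2$ along a causal geodesic, so none reaches $\xi=0$ at finite affine parameter.

We need two more facts for the uniqueness proof. First, $z+i\rho$ is holomorphic in $X-iY$ by~\eqref{CR}, and it has the simple pole $1/(X-iY)$. Since its boundary values are monotonic, the argument principle shows that $(\rho,z)$ maps the interior of the rectangle bijectively onto the half-plane $\rho>0$.

Second, let $\vartheta=\arg(z+i\rho)$. The function $(z+i\rho)(X-iY)$ is real for $Y=0$, so $\vartheta-\chi=O(\xi\sin\chi)$. Also $\omega_u-\cos\chi$ vanishes at $\xi=0$ and on both poles, so $Z=e^{i\chi}+O(\xi\sin\chi)$. The hyperbolic distance therefore satisfies, uniformly in $\chi$,
\begin{equation}
\mathrm{dist}\bigl(Z,e^{i\vartheta}\bigr)=O(\xi)\,.
\label{dist}
\end{equation}

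\subsection{Uniqueness}
The BRBM universes, written in Poincar\'e coordinates, are the maps $G(e^{i\vartheta})$, where $G$ is an isometry of the half-plane with $G(\pm1)$ finite. We call a solution~\eqref{weyl}, defined on all of $\rho>0$, a \emph{two-horizon BRBM solution} if it meets the following conditions.
\begin{enumerate}
\item[(i)] The boundary $\rho=0$ consists of two disjoint horizon rods of positive length and three axis rods, on which $A_\phi$ takes constant values $a_S$, $a_I$, $a_N$.
\item[(ii)] The usual boundary conditions hold, which express smoothness up to cone angles~\cite{Weinstein,Costa}. On bounded sets, $f$ lies between positive multiples of the $g_{\phi\phi}$ of the double Schwarzschild metric with the same rods. Near each closed axis rod, $A_\phi-a_j=O(f)$.
\item[(iii)] For some $G$ as above, $\mathrm{dist}\bigl(A_\phi+i\sqrt f,\,G(e^{i\vartheta})\bigr)\to0$ as $\rho^2+z^2\to\infty$.
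\end{enumerate}
We have just shown that~\eqref{sol}, in the range~\eqref{range}, is such a solution. For the converse we use the standard comparison of harmonic maps~\cite{Weinstein} (see~\cite{Wells} for the Ernst metric). The point to be established is that our parameters realize all possible boundary data.

Let $\tilde Z$ be the potential of any two-horizon BRBM solution. By (iii), $a_S=G(-1)$ and $a_N=G(1)$. The reflection $Z\mapsto1/\bar Z$ fixes $e^{i\vartheta}$. Composing $G$ with it if necessary, we can assume $G^{-1}(a_I)\in[-1,1]$. We then define $e_1,e_2\geq0$ by $e_1-e_2=G^{-1}(a_I)$ and $e_1+e_2=1$.

Let the rods have half-lengths $\tilde\sigma_i$, and let their centres be a distance $\tilde D>\tilde\sigma_1+\tilde\sigma_2$ apart. The equation
\begin{equation}
\sqrt{\tilde\sigma_1^2+e_1^2/c^2}+\sqrt{\tilde\sigma_2^2+e_2^2/c^2}=\tilde D
\end{equation}
has exactly one root $c>0$, since its left-hand side decreases from infinity to $\tilde\sigma_1+\tilde\sigma_2$. We rescale $(\rho,z)$ by $c$, which is compensated by a rescaling of $t$, and we translate $z$. The rods are then~\eqref{rods}, with $m_i=(e_i^2+c^2\tilde\sigma_i^2)^{1/2}$.

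Let $Z$ be the seed with these parameters. The maps $\tilde Z$ and $G(Z)$ have the same rods and the same axis values. By (ii), their distance $\Theta$ is locally bounded, and by (iii) and~\eqref{dist} it tends to zero at infinity. The distance between two harmonic maps into the hyperbolic plane is subharmonic~\cite{SY}.

On a ball of radius $\varrho$ and for $\epsilon>0$, the function $\Theta+\epsilon\ln(\rho/\varrho)$ is therefore subharmonic off the line $\rho=0$, and it tends to $-\infty$ on that line. It is thus bounded above by the supremum of $\Theta$ on the sphere. Letting $\epsilon\to0$ and then $\varrho\to\infty$, we obtain $\Theta=0$, that is, $\tilde Z=G(Z)$.

Up to $A\mapsto-A$, the isometry $G$ is~\eqref{harrison} followed by $Z\mapsto KZ+\mathrm{const}$. We have $\eta\lambda_I\neq0$ because the $a_j$ are finite. Finally, $K$ and the additive constant in $\gamma$ amount to the length $L$ and a rescaling of $\phi$. We have proved the following.

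\begin{theorem}
\label{th2}
In the range~\eqref{range}, the exterior of~\eqref{sol} is bounded by two regular horizons and one complete, asymptotically BRBM end. Its curvature is bounded, apart from conical defects on the axes. Conversely, every two-horizon BRBM solution is of this form, up to constant rescalings of $t$ and $\phi$, a gauge transformation and the sign of $F$.
\end{theorem}

With a single horizon rod, the same comparison returns the background itself, with $AdS_2$ in Rindler coordinates. Two horizons are therefore the minimum for a non-trivial solution. When one of them is small, the other is the acceleration horizon of the background.

\subsection{Charges, Dirac Strings and Closed Timelike Curves}
The magnetic charge of a horizon is half the jump of $A_\phi$ across it, so
\begin{equation}
q_1=\frac{Le_1}{\eta\lambda_I}\,,\qquad q_2=\frac{Le_2}{\lambda_I}\,,\qquad q_1+q_2=\frac L\eta=q\,.
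\label{charges}
\end{equation}
The field $F$ is smooth, and $A_\phi$ can be gauged to zero near each axis. Thus there are only the usual gauge patches of a magnetic flux, as in the background. The metric is static with $g_{\phi\phi}\geq0$, so the exterior has no Misner strings or closed timelike curves.

\subsection{Conical Singularities}
The angle around an axis is $2\pi\delta$, with $\delta=|P'|/2\Lambda^2$. This gives
\begin{equation}
\delta_N=1\,,\qquad \delta_S=\eta^{-4}\,,\qquad \delta_I=\mathcal R/\lambda_I^4\,,
\end{equation}
where
\begin{equation}
\mathcal R=1+4(m_1m_2-e_1e_2)+4\nu^2=\prod_{\pm,\pm}\bigl(D\pm\sigma_1\pm\sigma_2\bigr)>1\,.
\label{R}
\end{equation}
The product form follows by expanding $(D^2-\sigma_1^2-\sigma_2^2)^2-4\sigma_1^2\sigma_2^2$ and using $e_1+e_2=1$.

Since $|\lambda_I|\leq\max(1,|\eta|)$, we always have $\delta_I>\min(\delta_N,\delta_S)$. So the three axes are never all smooth, and the string of the background cannot continue unchanged between the horizons. It must end on one of them. We call a solution \emph{balanced} if the north and inner axes are both smooth, that is, if
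\begin{equation}
\mathcal R=\lambda_I^4\,.
\label{balance}
\end{equation}
The only defect is then that of the background, on the south axis, and it ends on $\mathcal H_1$.

We now solve~\eqref{balance} in a given background $(L,|\eta|)$, in terms of the charge and area of $\mathcal H_1$. Put
\begin{equation}
k=\frac{q_1}{q}\,,\qquad y=\sqrt{\frac{\mathcal A_1}{4\pi L^2}}\,,\qquad j=\frac{|1-k|}{|\eta|}\,.
\label{ky}
\end{equation}
By~\eqref{charges}, $k=e_1/\lambda_I$ and $1-k=\eta e_2/\lambda_I$. Hence
\begin{equation}
|\lambda_I|=\frac1{|k|+j}\,,\qquad e_1=|k\lambda_I|\,,\qquad e_2=j\,|\lambda_I|\,,
\label{efromk}
\end{equation}
and $\eta$ has the sign of $k(1-k)$. For $k=0$, the two signs give the same solution up to the sign of $F$. Since $\mathcal R>1$, equation~\eqref{balance} requires $|k|+j<1$, and in particular $e_2>0$.

Fix such a $k$. We have
\begin{equation}
\frac{\partial\mathcal R}{\partial m_1}=4m_2(e_1^2+e_2^2)+8m_1e_2^2>0\,,
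\end{equation}
and similarly for $m_2$. Moreover, $\mathcal R\to\infty$ as $m_2\to\infty$, while $\mathcal R=[1+2e_2(m_1-e_1)]^2$ at $m_2=e_2$. Therefore~\eqref{balance} has a solution $m_2>e_2$ exactly when
\begin{equation}
e_1<m_1<e_1+\frac{\lambda_I^2-1}{2e_2}\,.
\label{arc}
\end{equation}
This solution is unique and decreases with $m_1$. Since
\begin{equation}
y^{-2}=\Delta_2(u_1)=1+\frac{2m_2}{r_1^+}+\frac{e_2^2}{(r_1^+)^2}\,,
\end{equation}
the area increases strictly along~\eqref{arc}. It remains to find $y$ at the two ends.

At the lower end, if $e_1>0$, we have $r_1^+=e_1$, and~\eqref{balance} reads $1+2e_1(m_2-e_2)=\lambda_I^2$. This gives $y=|k|$. If $e_1=0$, then $r_1^+\to0$ and again $y\to0=|k|$.

At the upper end $m_2=e_2$, so $y=r_1^+/(r_1^++e_2)$ and $\lambda_I^2=1+e_2(r_1^+-e_1)^2/r_1^+$. Eliminating $r_1^+$ gives $\lambda_I^2\,y(1-y)=e_1^2(1-y)+e_2^2y$, that is,
\begin{equation}
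(1-y)\bigl(1-k^2/y\bigr)=j^2\,.
\end{equation}
On $|k|<y<1$, the left-hand side decreases from $(1-|k|)^2$ to $0$. So there is exactly one root in this interval if $|k|+j<1$, and none otherwise.

\subsection{Summary and Combined Results for the Balanced Solutions}
Together with Theorem~\ref{th2}, the last computation gives our main result.

\begin{theorem}
\label{th3}
Fix a BRBM universe~\eqref{bg}. A balanced two-horizon solution with these asymptotics, whose horizon $\mathcal H_1$ has charge $kq$ and area $4\pi L^2y^2$, exists if and only if
\begin{equation}
|k|<y<1\qquad\text{and}\qquad (1-y)\Bigl(1-\frac{k^2}{y}\Bigr)>\frac{(1-k)^2}{\eta^2}\,.
\label{region}
\end{equation}
It is then unique, and it is given by~\eqref{sol} with~\eqref{balance} and~\eqref{efromk}. The region~\eqref{region} is non-empty precisely when $|\eta|>1$, so the string has positive tension. The allowed charges are
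\begin{equation}
-\frac{|\eta|-1}{|\eta|+1}<\frac{q_1}{q}<1\,.
\label{krange}
\end{equation}
\end{theorem}

The range~\eqref{krange} is the solution of $|k|+j<1$. On the two boundaries of~\eqref{region}, one of the horizons becomes extremal.

The role of the Melvin field is easiest to see for $k\to1$, where $\mathcal H_2$ is a small black hole on the smooth pole. There~\eqref{balance} reduces to $m_1m_2=\eta e_2$, with $m_1>1$. A static body outside a Rindler horizon of $AdS_2$ needs an acceleration larger than $1/L$, while the magnetic field on that pole is $\eta/L$. The field can therefore support a sub-extremal charge only if $\eta>1$.

\subsection{Thermodynamics}
Let $S_i=\mathcal A_i/4$ and $T_i=\kappa_i/2\pi$, so that $T_iS_i=L^2\sigma_i/2$. Write $X_{\pm\pm}=r_1^\pm+r_2^\pm$, where the first sign refers to $\mathcal H_1$. Then $\mathcal R=\prod X_{\pm\pm}$ and
\begin{equation}
S_1=\frac{\pi L^2(r_1^+)^2}{X_{++}X_{+-}}\,,\qquad S_2=\frac{\pi L^2(r_2^+)^2}{X_{++}X_{-+}}\,.
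\label{S}
\end{equation}
We vary among balanced solutions in a fixed background. The identity $\sum X_{\pm\pm}\,\delta\ln X_{\pm\pm}=4\,\delta D$ can be rearranged as
\begin{equation}
\sigma_1\,\delta\ln(X_{++}X_{+-})+\sigma_2\,\delta\ln(X_{++}X_{-+})=2\,\delta D-\tfrac12X_{--}\,\delta\ln\mathcal R\,.
\end{equation}
Combining it with $\delta m_i=\sigma_i\,\delta\ln r_i^++e_i\,\delta e_i/r_i^+$, we find
\begin{equation}
\sum_i\sigma_i\,\delta\ln S_i=-2\Bigl(\frac{e_2}{r_2^+}-\frac{e_1}{r_1^+}\Bigr)\delta e_2+\tfrac12X_{--}\,\delta\ln\mathcal R\,.
\end{equation}
By~\eqref{balance} and~\eqref{charges}, $\delta\ln\mathcal R=4(\eta-1)\,\delta e_2/\lambda_I$ and $\delta q_2=L\,\delta e_2/\lambda_I^2$. We obtain the first law
\begin{subequations}
\label{first}
\begin{gather}
T_1\,\delta S_1+T_2\,\delta S_2+\Psi\,\delta q_2=0\,,\\
\Psi=L\lambda_I^2\Bigl(\frac{e_2}{r_2^+}-\frac{e_1}{r_1^+}\Bigr)+L(1-\eta)\lambda_IX_{--}\,.
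\end{gather}
\end{subequations}

Here $\Psi$ is the difference of the magnetostatic potential between the horizons. Indeed, along the inner axis that difference is $\int\Lambda^2\partial_xA_\phi\,du$. Expanding~\eqref{harrison} about $Z=e_1-e_2$ gives
\begin{equation}
\Lambda^2\,\partial_xA_\phi=L\lambda_I^2\,\omega_{ux}+L(1-\eta)\lambda_I\,z_u\,,
\end{equation}
which integrates to $\Psi$ by~\eqref{edges} and~\eqref{rods}. Unlike its asymptotically flat analogue~\cite{KZ}, the law~\eqref{first} has no mass term. It therefore holds for any normalization of $t$.

From~\eqref{areas} and~\eqref{S} we also find
\begin{subequations}
\begin{align}
\kappa_1-\kappa_2&=\Bigl(\frac{X_{++}}{r_1^+r_2^+}\Bigr)^2\bigl(\sigma_1e_2^2-\sigma_2e_1^2\bigr)\,,\label{dk}\\
\pi L^2-S_1-S_2&=\frac{\pi L^2}{X_{++}}\Bigl(\frac{r_1^+r_2^-}{X_{+-}}+\frac{r_2^+r_1^-}{X_{-+}}\Bigr)>0\,.\label{dS}
\end{align}
\end{subequations}
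The total entropy is thus always below the entropy $\pi L^2$ of the background horizon.

Along~\eqref{arc}, $\sigma_1$ increases from zero and $\sigma_2$ decreases to zero. Hence, for each $k\neq0$ in~\eqref{krange}, \emph{exactly one} balanced solution is in thermal equilibrium. Its Euclidean section is smooth apart from the string, and it is a finite-temperature counterpart of Brill's fragmentation instanton~\cite{Brill,MMS}. As $\eta\to1$ at fixed $k\in(0,1)$, both horizons become extremal and~\eqref{dS} tends to Brill's entropy difference $2\pi q_1q_2$.

\section{The Schwarzschild Subcase}
\label{sec:schw}
For $k=0$ the horizon $\mathcal H_1$ is uncharged. Then $e_1=0$, $e_2=1$ and $\lambda_I=\eta$, and the balanced solution is~\eqref{sol} with
\begin{subequations}
\label{schw}
\begin{align}
W&=\bigl[u-(m_1+m_2)(1-x)\bigr]^2+(1-x^2)(1+2m_1u)\,,\\
Q&=(1+2m_1u)(1-2m_2u+u^2)\,,\\
P&=(1-x^2)\bigl[1+2m_1m_2(1-x)+m_1^2(1-x)^2\bigr]\,,\\
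m_1&=\frac{\eta^2\mathrm M}{L}\,,\qquad m_2=\frac{\eta^4-1-4m_1^2}{4m_1}\,.
\end{align}
\end{subequations}
Here $\mathrm M$ is the irreducible mass, since~\eqref{areas} gives $\mathcal A_1=16\pi\mathrm M^2$. By Theorem~\ref{th3}, this black hole exists if and only if
\begin{equation}
0<\mathrm M<\frac L2\bigl(1-\eta^{-2}\bigr)=\frac L2\Bigl(1-\sqrt{1-4\mathcal T}\Bigr)\,,
\label{bound}
\end{equation}
and it is the only balanced solution with that mass and no charge on $\mathcal H_1$.

The black hole hangs from the string of the background, above the acceleration horizon $\mathcal H_2$. For a light string,~\eqref{bound} becomes $\mathcal T>\mathrm M/L$: the tension must exceed the smallest weight that the black hole can have. By~\eqref{dk}, the black hole is always hotter than the acceleration horizon.

To switch off the external field, we set $u=-L/r$, replace $t$ by $t/L$, and let $L\to\infty$ at fixed $\mathrm M$ and $m_2$. Then $\eta^2\to1$, $\Lambda\to1$ and $F\to0$, while
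\begin{equation}
W/u^2\to1\,,\qquad Q/u^2\to1-2\mathrm M/r\,,\qquad P\to1-x^2\,.
\end{equation}
The limit is the Schwarzschild metric of mass $\mathrm M$.

The solutions~\eqref{slice} and~\eqref{schw} differ in the value of $m_2$. For $m_2=-m_1$ the zeros of $\Delta_2$ are complex, and $u=\infty$ is visible. For $m_2>1$ they are real, and the singularity lies beyond the second horizon.

\section{Conclusions}
We have shown that the parameter $r_0$ of the Schwarzschild black hole in a BRBM universe can be removed for every Melvin field, by the explicit maps~\eqref{mob} and~\eqref{bprime}. The resulting spacetime always has a naked singularity in its static region.

That solution is a three-parameter slice of the family~\eqref{sol}. In the range~\eqref{range}, the same family has a complete exterior of bounded curvature, and it exhausts the two-horizon BRBM solutions. Its members that add no defect to the background fill exactly the region~\eqref{region}. They exist for every $|\eta|>1$ and not for the pure BR field, and they include a Schwarzschild black hole with the sharp mass bound~\eqref{bound}.

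The string cannot be removed within this class, since it belongs to the asymptotic geometry. Our uniqueness theorem assumes staticity, axial symmetry, global Weyl coordinates and non-degenerate horizons, and our regularity statements concern the exterior together with its horizons. Natural next steps are to include rotation and the swirling parameter, and to compute the action and negative modes of the equilibrium solutions, which would decide whether they mediate a decay of the BRBM universe.

\end{document}
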